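\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\rems}{\noindent\textbf{Remarks. }}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\title{Limit theorems for rewired random trees:\\ the connection radius of RRT*}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random points are added one at a time to a rooted tree in $\R^d$, $d\ge2$. Each
takes the cheapest parent within distance $r_n$, and then adopts any vertex within
that distance whose route to the root it can shorten. This is the motion-planning
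algorithm RRT* of Karaman and Frazzoli, who asserted that its routes are
asymptotically optimal when $r_n=\gamma(\log n/n)^{1/d}$ and $\gamma$ is large.
Solovey et al.\ found a gap in the proof and asked whether this radius suffices.
We show that it does not. For Euclidean length in the plane, with a goal point
that is kept as a vertex, optimality fails with positive probability for every
$\gamma$, and also for $r_n=n^{-\alpha}$ with $2/5<\alpha<1/2$. In every
dimension it fails for an open goal region in an obstacle-free cube, when length
is measured in the $\ell^1$ or $\ell^\infty$ norm. For non-increasing radii of at
least the Karaman--Frazzoli order, we show that RRT* is asymptotically optimal for
all problems and all norms if and only if $\sum_n r_n^{d+1}=\infty$.
\end{abstract}

\section{Introduction}

This paper concerns a randomly grown network of routes in $\R^d$, $d\ge2$.
Informally, a robot stands at a point $x_0$ of a region $F$ and seeks a short
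route to a goal. It can draw random sites from $F$, and it can test whether a line
segment lies in $F$. It maintains a tree rooted at $x_0$. Each new site is joined
to whichever nearby vertex gives it the shortest route to the root. Then every
nearby vertex that would do better by passing through the new site is reattached
to it; this is called {\em rewiring}. The question is whether these local repairs
lead in the end to globally shortest routes.

More precisely, `nearby' means within distance $r_n$ when the tree has $n$
vertices. The procedure is the algorithm RRT* of Karaman and Frazzoli \cite{KF},
which adds rewiring to the rapidly-exploring random tree of \cite{LK}. It is one
of the standard tools of motion planning; see \cite{GS} for a survey. It is called
{\em asymptotically optimal} if the cost of its best route to the goal converges
almost surely to the optimum.

Theorem 38 of \cite{KF} asserts that RRT* is asymptotically optimal when
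\begin{equation}\label{kf}
r_n=\gamma\,(\log n/n)^{1/d}
\end{equation}
and $\gamma$ exceeds an explicit constant depending on $d$ and the volume of $F$.
The assertion is made for a class of costs that includes path length in any norm.
Solovey, Janson, Schmerling, Frazzoli and Pavone \cite{SJSFP} pointed out that the
proof does not ensure that the sites along a route arrive in the right order.
Working with Euclidean length and a goal point, they proved that a route within a
factor $1+\eps$ of the optimum is found with probability tending to one if
$r_n=\gamma'(\log n/n)^{1/(d+1)}$, with $\gamma'$ depending on $\eps$ and on the
problem. They left open whether the exponent $1/(d+1)$ can be replaced by $1/d$.
We know of no later resolution. The graph-based planners of \cite{FMT,SK} do work
with radii of order (\ref{kf}) or less, but they compute their routes in a
different way.

We show that the radius (\ref{kf}) is too small. Theorem \ref{euclid} gives a
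counterexample for Euclidean length in any planar convex body, for every $\gamma$,
when the goal is a point that is inserted into the tree. Theorem \ref{flat} gives
a counterexample in every dimension with an open goal region, for norms such as
$\ell^1$ and $\ell^\infty$. The latter satisfies the hypotheses of Theorem 38 of
\cite{KF}, which is therefore false as stated. In the other direction, Theorem
\ref{suff} shows that $\sum_n r_n^{d+1}=\infty$ is always sufficient. This improves
the radius of \cite{SJSFP}, and by Theorem \ref{flat} it cannot be improved
further over the class of all norms.

Our approach shares a viewpoint with the work of Penrose and Wade \cite{PW} on drainage
networks (see \cite{GTW} for recent work on related graphs). They observed that
near the base of a cube a directed nearest-neighbour tree behaves like the on-line
nearest-neighbour graph in one dimension fewer, with height playing the part of
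arrival time. They cut the cube into layers of geometrically increasing height,
subdivided into ever narrower cells, and estimated the effect of each layer. When
these effects are summable, the first few points leave a permanent trace on the
limit. Here a similar correspondence runs in the opposite direction. With all radii
zero, and with unrestricted steps in a convex region, RRT* is exactly the on-line
nearest-neighbour graph. With positive radii we regard the $n$-th site as a point
at height $n$ in $d+1$ dimensions, and bound the distance that a better route can
advance in each layer. These distances are summable when
$\sum_n r_n^{d+1}<\infty$, and then an early mistake can survive for ever.

That arrival time acts as an extra dimension was already the explanation offered
in \cite{SJSFP} for the exponent $1/(d+1)$. The obstacle to turning it into a
negative result is that RRT* has no finite speed of propagation. When a vertex is
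rewired, all of its descendants gain at once, however far away they are. We deal
with this by arranging that a subtree points away from the place we wish to
protect, and by proving that it continues to do so. The resulting competition
between two colours resembles the Poissonian colouring of \cite{Ald,BBCS}, except
that here vertices change colour.

\section{Statement of results}\label{results}

Fix $d\ge2$. We write $|x|$ for the Euclidean norm, $B(x,s)$ for the closed
Euclidean ball, and $|A|$ for the Lebesgue measure of a set $A$. Lengths of paths
are measured in a norm $\|\cdot\|$, which need not be Euclidean. Fix $\beta\ge1$
with $\beta^{-1}|x|\le\|x\|\le\beta|x|$ for all $x$.

A {\em problem} consists of the norm, a compact set $F\subset\R^d$, a root
$x_0\in\inte F$, and a goal. The goal is either an open {\em goal region}
$G\subset\inte F$ or a {\em goal point} $z_0\in\inte F\setminus\{x_0\}$. Let $c^*$
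be the infimum of the lengths of polygonal paths in $\inte F$ from $x_0$ to the
goal; we assume that such a path exists.

The algorithm (Algorithm 6 of \cite{KF}) has as parameters a step length $\eta>0$
and radii $r_1,r_2,\ldots\in[0,\eta]$. It starts with the single vertex $x_0$. The
{\em cost} $c(v)$ of a vertex is always the length of the current tree path from
$x_0$ to $v$, and $c_n(v)$ is its value after step $n$. At step $n$, suppose that
the tree has $k$ vertices and that the sample $X_n$ is drawn.
\begin{itemize}
\item[(1)] Let $u$ be the vertex nearest to $X_n$ in Euclidean distance. Let $x$
be the point of the segment $[u,X_n]$ at Euclidean distance
$\min\{\eta,|X_n-u|\}$ from $u$. If $[u,x]\not\subset F$, the step ends.
\item[(2)] The {\em near set} consists of the vertices $v$ with $|v-x|\le r_k$ and
$[v,x]\subset F$. Add $x$ to the tree. Its parent is a vertex $v$ that minimizes
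$c(v)+\|x-v\|$ among $u$ and the near set.
\item[(3)] For each $v$ in the near set in turn, if $c(x)+\|v-x\|<c(v)$ then
{\em rewire} $v$, that is, make $x$ its parent.
\end{itemize}
Ties, and the order in (3), are settled by any measurable rule.

For a goal region, the $X_n$ are independent and uniform on $F$, and $Y_n$ is the
least value of $c_n(v)$ over vertices $v\in G$. For a goal point we use {\em goal
biasing}, as in common implementations \cite{OMPL}: until $z_0$ is a vertex, each
sample is independently replaced by $z_0$ with a fixed probability
$\lambda\in(0,1)$. In this case $Y_n:=c_n(z_0)$. We put $Y_n:=\infty$ while there
is no vertex in the goal. The sequence $(Y_n)$ is non-increasing; call its limit
$Y_\infty$. The algorithm is {\em asymptotically optimal} if
$\PP(Y_\infty\le c^*)=1$. By monotonicity, this is equivalent to
$\PP(Y_n\le c^*+\eps)\to1$ for every $\eps>0$.

Our first result is the sufficient condition.

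\begin{theorem}\label{suff}
Suppose that $(r_n)$ is eventually non-increasing and that
$\sum_n r_n^{d+1}=\infty$. Then RRT* is asymptotically optimal for every problem.
\end{theorem}

For example, $r_n=(n\log n)^{-1/(d+1)}$ for large $n$ will do, whatever the
problem. Our second result concerns Euclidean length. Here $f_n\asymp g_n$ means
that $f_n/g_n$ is bounded away from $0$ and $\infty$ for large $n$.

\begin{theorem}\label{euclid}
Let $d=2$ and $\|\cdot\|=|\cdot|$. Let $F$ be a convex body, $x_0\in\inte F$ and
$\eta\ge\diam F$. Suppose that $r_n\asymp(\log n/n)^{1/2}$, or that
$r_n\asymp n^{-\alpha}$ with $2/5<\alpha<1/2$.
\begin{itemize}
\item[(i)] For every goal point, $\PP(Y_\infty>c^*)>0$.
\item[(ii)] Under uniform sampling, with positive probability there is a vertex
$v$ such that $\lim_n c_n(v)>|v-x_0|$.
\end{itemize}
\end{theorem}

Say that the norm is {\em flat} at $y$ if it agrees with a linear function in a
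neighbourhood of $y$. Our third result concerns goal regions, in any dimension.

\begin{theorem}\label{flat}
\begin{itemize}
\item[(i)] Let $F$ be a convex body, $\eta\ge\diam F$, $x_0,z_0\in\inte F$ and
$0<a_0<\|x_0-z_0\|$. Suppose that the norm is flat at $x-z_0$ for every $x\in F$
with $\|x-z_0\|\ge a_0$. Take the goal region
$G=\{x\in\inte F:\|x-z_0\|<a_0\}$. There is a constant $A$, depending only on
this problem, with the following property. If $(r_n)$ is eventually
non-increasing, $r_n^d\ge A\log n/n$ for all large $n$, and
$\sum_n r_n^{d+1}<\infty$, then $\PP(Y_\infty>c^*)>0$.
\item[(ii)] Let $\eta>0$, and let $(r_n)$ be eventually non-increasing with
$\liminf_n nr_n^d/\log n>0$. Then RRT* is asymptotically optimal for every problem
with a goal region if and only if $\sum_n r_n^{d+1}=\infty$.
\end{itemize}
\end{theorem}

\rems (a) The hypothesis of Theorem \ref{flat}(i) holds in $F=[0,1]^d$ for the
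$\ell^\infty$ norm, with $z_0=(\frac1{10},\frac12,\ldots,\frac12)$,
$x_0=(\frac9{10},\frac12,\ldots,\frac12)$ and $a_0=\frac35$. It holds for the
$\ell^1$ norm with $z_0$ at the centre, $x_0$ near a corner and
$a_0=\frac d2-\frac14$. In both cases the straight segment from $x_0$ towards
$z_0$ is optimal and stays away from $\partial F$, so the problem has a robustly
optimal solution in the sense of \cite{KF}. The radius (\ref{kf}) then fails for
all large $\gamma$. Thus Theorem 38 of \cite{KF} cannot be repaired by enlarging
its constant.

(b) If a norm is flat at some vector $y$, the hypothesis holds with $x_0=z_0+y$,
$a_0=\|y\|/2$ and $F$ a thin neighbourhood of $[z_0,x_0]$. Such norms approximate
the Euclidean norm arbitrarily well.

(c) The condition $\eta\ge\diam F$ does not restrict the parameters of the
algorithm, since $F$ may be taken small. For Euclidean length in the plane and
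radii $n^{-\alpha}$, Theorems \ref{suff} and \ref{euclid} give optimality for
$\alpha\le1/3$ and failure for $2/5<\alpha<1/2$.

(d) Some cases remain open. For Euclidean length we prove no negative result when
$d\ge3$, when $1/3<\alpha\le2/5$, when the goal is a region, or when a goal point
is attached only after the last step. We do not treat the $k$-nearest version of
RRT*. The failure events that we construct have very small probability, and we
make no claim about typical runs.

\medskip

Section \ref{paths} introduces the layers and bounds directed paths in space-time.
Section \ref{subtree} uses this bound to control the boundary of a subtree.
Theorems \ref{flat}, \ref{euclid} and \ref{suff} are then proved in Sections
\ref{pfflat}, \ref{pfeuclid} and \ref{pfsuff}; the last of these uses only Lemma
\ref{link}. We write $C,C'$ for positive constants whose values may change from
line to line and which do not depend on the step or the layer.

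\section{Directed paths in space-time}\label{paths}

We first record how upper bounds on costs are passed from one vertex to another.
Let $b(v)$ be the cost of $v$ at the end of the step that inserts it, with
$b(x_0)=0$. Call two vertices {\em linked} if the earlier one belonged to the near
set of the later one.

\begin{lemma}\label{link}
Costs never increase. If $y$ and $w$ are linked, then $c_n(w)\le b(y)+\|w-y\|$
whenever both are present. In particular, if $w$ is the later of the two, then
$b(w)\le b(y)+\|w-y\|$.
\end{lemma}
\proof An ancestor of the new vertex $x$ has cost at most $c(x)$, so it is not
rewired in (3). Hence the graph remains a tree, and $c(x)=b(x)$ throughout (3).
Each rewiring lowers the costs in one subtree and leaves the rest unchanged. The
inequality follows from (2) if $w$ is later than $y$, and from (3) otherwise.
$\square$

\medskip

Now regard $X_n$ as a point at height $n$. For $j\ge0$, {\em layer} $j$ consists
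of the samples with indices in
\[
T_j:=\{2^j+1,\ldots,2^{j+1}\}.
\]
Fix $z\in F$ and put $g(x):=\|x-z\|$. For $\rho>0$, a {\em $\rho$-path} in layer
$j$ is a sequence $X_{n_0},\ldots,X_{n_k}$, with $k\ge0$ and $n_0<\cdots<n_k$ in
$T_j$, such that
\begin{equation}\label{step}
\|X_{n_i}-X_{n_{i-1}}\|\le g(X_{n_i})-g(X_{n_{i-1}})+5\rho\qquad(1\le i\le k).
\end{equation}
Such a path may take long steps directly away from $z$, but only short steps
towards it. Its {\em descent} is $g(X_{n_0})-g(X_{n_k})$. Set
\begin{equation}\label{delta}
\Delta_j(\rho):=\rho\,(C_12^j\rho^d+2j),\qquad
C_1:=e^5|F|^{-1}\int_{\R^d}e^{-\|y\|}\,dy .
\end{equation}
Let $A_j(\rho)$ be the event that every $\rho$-path in layer $j$ has descent at
most $\Delta_j(\rho)$. The next proof is a first-moment count of time-ordered
paths, of a kind familiar from growth models such as ballistic deposition
\cite{Pen}.

\begin{lemma}\label{descent}
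If the samples in layer $j$ are independent and uniform on $F$, then
$\PP(A_j(\rho)^c)\le2^{-j}$.
\end{lemma}
\proof If $\|x'-x\|\le g(x')-g(x)+5\rho$, then
\[
e^{(g(x)-g(x'))/\rho}\le e^5e^{-\|x'-x\|/\rho}.
\]
For any $x$, the mean of the right side over uniform $x'\in F$ is at most
$C_1\rho^d$. Let $W$ be the sum of $\exp(\mathrm{descent}/\rho)$ over all
$\rho$-paths in the layer, and let $N=2^j$. Integrating out the points of a path
from last to first gives
\[
\mathbb{E}W\le\sum_{k\ge0}\binom N{k+1}(C_1\rho^d)^k\le N\exp(C_1N\rho^d).
\]
By Markov's inequality, $\PP(A_j(\rho)^c)\le Ne^{-2j}\le2^{-j}$. $\square$

\section{The boundary of a subtree}\label{subtree}

In Sections \ref{subtree}--\ref{pfeuclid}, $F$ is a convex body and
$\eta\ge\diam F$. Every sample is then inserted unchanged, and step $n$ uses the
radius $r_n$. In both applications $r_n\to0$.

For $z\in\inte F\setminus\{x_0\}$ and $m\ge3$, let $\PP_{z,m}$ be the law under
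which $X_m=z$ and the other samples are independent and uniform on $F$. We call $z$
the {\em hub}. It will be enough to work with these laws. Under goal biasing, $z_0$
is first drawn at step $m$ with positive probability, and the conditional law is
then $\PP_{z_0,m}$. Under uniform sampling, suppose that for each $z$ in some ball
there is an $m$ for which a given event has positive $\PP_{z,m}$-probability. A
single $m$ then serves for a set of $z$ of positive measure, so by Fubini's theorem
the event has positive probability.

We prescribe the first $m-1$ samples as follows. Take small balls $B_0,B_1\subset F$,
as close to $x_0$ as we wish. Choose them so that $B_1$ misses the line through
$x_0$ and $z$, and so that each point of $B_1$ is nearer to $z$, in Euclidean
distance, than every point of $B_0\cup\{x_0\}$. Take $m$ so large that $r_m$ is
less than the Euclidean distance from $z$ to $B_1$. The event
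\begin{equation}\label{start}
X_1\in B_1,\qquad X_2,\ldots,X_{m-1}\in B_0
\end{equation}
has positive probability, and from now on we work on it. The parent of $z$ is
$X_1$. The parent of $X_1$ is $x_0$, and $X_1$ is never rewired because its cost is
already minimal. So, until $z$ is itself rewired, its cost equals
\[
H:=\|X_1-x_0\|+\|z-X_1\|\ge\|z-x_0\|.
\]
For the Euclidean norm this inequality is strict.

A vertex counts as one of its own descendants. At any time, colour the descendants
of $z$ {\em red} and all other vertices {\em blue}. A sample is {\em born} with the
colour of the parent it receives in (2). As before, let $g(x)=\|x-z\|$. Suppose
that $z$ has not been rewired, that $v$ is red, and that $w$ is a descendant of
$v$. Then $c(v)\ge H+g(v)$ and $c(w)\ge c(v)+\|w-v\|$, so
\begin{equation}\label{cone}
\|w-v\|\le g(w)-g(v)+\big(c(w)-H-g(w)\big).
\end{equation}
Thus if red costs are close to $H+g$, every red subtree points away from the hub.

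Say that the tree is {\em $a$-clear} at a given time if $z$ has not yet been
rewired and no blue vertex has $g<a$. The following deterministic lemma bounds the
advance of the blue vertices during one layer.

\begin{lemma}\label{front}
Let $2^j\ge m$ and $\rho\ge\beta\max_{n\in T_j}r_n$, with $\rho>0$. Put
$D:=\Delta_j(\rho)+4\rho$ and let $a>D$. Suppose that the tree is $a$-clear at time
$2^j$, that $A_j(\rho)$ occurs, and that the following hold for each $n\in T_j$.
\begin{itemize}
\item[(a)] If $g(X_n)<a$, some earlier vertex lies in $B(X_n,r_n)$.
\item[(b)] If $z$ has not been rewired by time $n-1$, then at that time
\[
\|w-v\|\le g(w)-g(v)+\rho
\]
for every red $v$ with $g(v)\ge a-D$ and every descendant $w$ of $v$ with $g(w)<a$.
\end{itemize}
Then the tree is $(a-D)$-clear at all times from $2^j$ to $2^{j+1}$.
\end{lemma}
\proof Call $k\in T_j$ a {\em blue index} if $X_k$ is born blue. We show by
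induction on $n\in\{2^j,\ldots,2^{j+1}\}$ that the following hold at time $n$.
\begin{itemize}
\item[(I)] The hub has not been rewired.
\item[(II)] For each blue index $k\le n$, the sample $X_k$ is the last point of a
$\rho$-path in layer $j$ whose first point has $g\ge a-\rho$.
\item[(III)] For each blue vertex $w$ with $g(w)<a$, there is a blue index $k\le n$
such that $\|w-X_k\|\le g(w)-g(X_k)+3\rho$.
\end{itemize}
They hold at time $2^j$. Assume that they hold at time $n-1$. If $X_n$ is born red,
its cost is at least $H$, so it does not rewire $z$. No vertex then turns blue, and
(I)--(III) persist.

Suppose that $X_n$ is born blue. If $g(X_n)\ge a-\rho$, then (II) holds with a path
of one point. Otherwise, (a) shows that the parent $u$ of $X_n$ lies in
$B(X_n,r_n)$. Hence $\|u-X_n\|\le\rho$ and $g(u)<a$. Applying (III) to $u$ gives a
blue index $k<n$ with
\[
\|X_n-X_k\|\le\rho+g(u)-g(X_k)+3\rho\le g(X_n)-g(X_k)+5\rho .
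\]
So $X_n$ can be appended to the path ending at $X_k$, which proves (II).

By (II) and $A_j(\rho)$ we have $g(X_n)\ge a-\rho-\Delta_j(\rho)$. Any vertex $v$
rewired at step $n$ satisfies $\|v-X_n\|\le\rho$, so $g(v)>a-D>0$. In particular
$v\ne z$, which proves (I).

Statement (III) is trivial for $w=X_n$, and is inherited by vertices that were
already blue. Let $w$ turn from red to blue at step $n$, with $g(w)<a$. Some vertex
$v\ne z$ on the old path from $z$ to $w$ must have been rewired. This $v$ was red
at time $n-1$, so (b) gives
\[
\|w-X_n\|\le g(w)-g(v)+2\rho\le g(w)-g(X_n)+3\rho .
\]
This completes the induction. Finally, (II) and (III) show that a blue vertex $w$
with $g(w)<a$ has $g(w)\ge g(X_k)-3\rho\ge a-D$. $\square$

\section{Proof of Theorem \ref{flat}}\label{pfflat}

For a flat norm, a vertex can have cost exactly $H+g$ although its route from the
hub is not straight. We show that this happens for all vertices in a fixed shell
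around the hub. The shell then acts as a barrier.

Work under the hypotheses of part (i), so that $c^*=\|x_0-z_0\|-a_0$. Choose
$a_0<a_1<a_3<a_2<\|x_0-z_0\|$. The set of points at which the norm is flat is open
and invariant under positive scaling. By compactness there is a closed ball
$Z\subset\inte F$, centred at $z_0$, such that for every $z\in Z$:
\begin{itemize}
\item $\|z-z_0\|<\min\{a_0,a_1-a_0\}$ and $\|x_0-z\|>a_2$;
\item the norm is flat at $x-z$ for every $x\in F$ with $\|x-z\|\ge a_1$.
\end{itemize}
The unit vectors $u=(x-z)/|x-z|$ arising here lie in a compact set of flat points.
So there is $\kappa\in(0,\beta^{-2}/2)$ such that, for each such $u$, the norm is
linear on the open convex cone $\Gamma(u)$ generated by the interior of
$B(u,2\kappa)$.

Fix a hub $z\in Z$, and take $B_0$ and $B_1$ at positive distance from
$\{g\le a_2\}$. Let $K\subset F$ be the union of the segments from $z$ to the
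points of the shell $\{x\in F:a_1\le g(x)\le a_2\}$. For $x\in K\setminus\{z\}$ put
$u=(x-z)/|x-z|$, and let $0<s\le|x-z|/2$. If $|y-(x-su)|\le\kappa s$, then both
$y-z$ and $x-y$ lie in $\Gamma(u)$. Therefore
\begin{equation}\label{add}
|x-y|\le2s\qquad\textrm{and}\qquad g(x)=g(y)+\|x-y\| .
\end{equation}
The equality persists under small perturbations of $x$ and $y$.

Call a vertex $v$ {\em exact} if $b(v)\le H+g(v)$; the hub is exact. By Lemma
\ref{link}, a vertex $x$ is exact if it is linked to an earlier exact vertex $y$
with $g(x)=g(y)+\|x-y\|$. Set
\[
\ell_j:=\tfrac13\big(A\,2^{-j-1}j\log2\big)^{1/d}.
\]
For large $j$ the sequence $\ell_j$ decreases, and $r_n\ge3\ell_j$ for $n\in T_j$.

\begin{lemma}\label{init}
For every large $J$ there are $m\in(2^{J-1},2^J)$ and an event $\Omega_J$, determined by
$X_1,\ldots,X_{2^J}$ and contained in {\rm(\ref{start})}, such that
$\PP_{z,m}(\Omega_J)>0$ and the following hold on $\Omega_J$ at time $2^J$.
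\begin{itemize}
\item[(i)] The tree is $a_2$-clear.
\item[(ii)] Every point of $F\cap\{g\le a_2\}$ is within Euclidean distance
$\kappa\ell_J$ of a vertex.
\item[(iii)] Every vertex with $a_1\le g\le a_2$ is exact.
\item[(iv)] Every $X_n$ with $m<n\le2^J$ has an earlier vertex in $B(X_n,r_n)$.
\end{itemize}
\end{lemma}
\proof Write $\ell=\ell_J$. Take a $\kappa\ell/2$-net of $K$ and a
$\kappa\ell/2$-net of $F\cap\{g\le a_2\}$, in Euclidean distance, each contained
in its set and avoiding $z$. Their union $\NN$ can be chosen to have
$O(\ell^{-d})=O(2^J/J)$ points. Put $m=2^J-\#\NN$. After the hub, insert the points
of $\NN$ in order of increasing $g$. At all these steps $r_n\ge3\ell$.

Let $x\in\NN$. If $|x-z|\le2\ell$, then $x$ is linked to $z$ and is exact.
Otherwise let $p$ be the point of $[z,x]$ with $|x-p|=\ell$, and choose $y\in\NN$
with $|y-p|\le\kappa\ell/2$. If $x\in K$ then $p\in K$, and we take $y\in K$. Since
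\[
g(y)\le g(x)-\ell/\beta+\beta\kappa\ell/2<g(x),
\]
the point $y$ precedes $x$. Also $|x-y|\le2\ell$, so they are linked. This proves
(iv). By (\ref{add}) and induction, every point of $\NN\cap K$ is exact, which
proves (iii).

For large $J$, the first $m-1$ samples and the root are further than $r_n$ from
$\NN$ for all $n\ge m$. With (iv), this shows that all points of $\NN$ are born red
and remain red, which gives (i). Statement (ii) is clear.

All the relations used are stable under small perturbations of the points of
$\NN$, inserted in the same order. Moreover, points outside the closed shell stay
outside it. So we may let $\Omega_J$ be the event that (\ref{start}) holds and
that $X_{m+1},\ldots,X_{2^J}$ lie sufficiently close to the successive points of
$\NN$. $\square$

\medskip

Let $E_j$ be the event that every point of $F$ is within Euclidean distance
$\kappa\ell_{j+1}$ of a sample in layer $j$. By convexity,
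$|B(x,s)\cap F|\ge C's^d$ for $x\in F$ and $s\le1$. A union bound over a
$\kappa\ell_{j+1}/2$-net of $F$ gives, for $A\ge1$ and all large $j$,
\[
\PP(E_j^c)\le C2^j\exp(-C'Aj),
\]
where $C$ and $C'$ depend only on $F$ and $\kappa$. Fix $A$ so large that these
bounds are summable. This choice does not depend on $z$.

Put $\rho_j:=\beta r_{2^j}$ and $D_j:=\Delta_j(\rho_j)+4\rho_j$. Since
$j\le C2^j\rho_j^d$, we have $D_j\le C2^jr_{2^j}^{d+1}$. By Cauchy's condensation
test, $\sum_jD_j<\infty$. Define
\[
t_j:=a_1+2\beta\sum_{i=J}^j\ell_i\quad(j\ge J-1),\qquad
t_\infty:=\lim_jt_j,\qquad \delta:=\beta r_{2^{J-1}} .
\]
Take $J$ so large that
\[
t_\infty+\delta<a_3,\qquad\sum_{j\ge J}D_j<a_2-a_3,\qquad
\sum_{j\ge J}\big(\PP(E_j^c)+2^{-j}\big)<1,
\]
and also $2\beta\ell_J\le a_1$. By Lemmas \ref{descent} and \ref{init} and
independence, the event
\[
\Omega:=\Omega_J\cap\bigcap_{j\ge J}\big(E_j\cap A_j(\rho_j)\big)
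\]
has positive $\PP_{z,m}$-probability.

\begin{lemma}\label{exact}
On $\Omega$, every vertex with $t_\infty\le g\le a_2$ is exact. Also, conditions
{\rm(a)} and {\rm(b)} of Lemma \ref{front} hold for every $j\ge J$, with
$\rho=\rho_j$ and any $a\in[a_3+D_j,a_2]$.
\end{lemma}
\proof For $j\ge J$, each point of $F\cap\{g\le a_2\}$ is within Euclidean distance
$\kappa\ell_j$ of a vertex present at time $2^j$. This follows from Lemma
\ref{init}(ii) if $j=J$, and from $E_{j-1}$ otherwise. In particular (a) holds.

We claim that every vertex $x$ present at time $2^{j+1}$, with
$t_j\le g(x)\le a_2$, is exact. For $j=J-1$ this is Lemma \ref{init}(iii). For the
inductive step we may assume that $x$ is in layer $j$. Choose a vertex $y$, present
at time $2^j$, within distance $\kappa\ell_j$ of $x-\ell_j(x-z)/|x-z|$. By
(\ref{add}), $x$ and $y$ are linked, $g(x)=g(y)+\|x-y\|$, and
$t_{j-1}\le g(y)\le a_2$. Hence $y$ is exact, and so is $x$.

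It remains to check (b). Consider a tree edge whose child is not $z$ and has
$g<a_2$. It was created at some step $n>m$, either by rewiring or at the birth of
the child. By (a) and Lemma \ref{init}(iv), its Euclidean length is at most $r_n$.
So its length in the norm is at most $\delta$.

Let $v$ be red with $g(v)\ge a_3$, and let $w$ be a descendant of $v$ with
$g(w)<a_2$. Suppose that $g(w)<t_\infty$. Let $w'$ be the first vertex on the path
from $v$ to $w$ with $g(w')<t_\infty+\delta$. Then $g(w')\ge t_\infty$, so $w'$ is
exact, and (\ref{cone}) gives $g(w')\ge g(v)$. This contradicts
$t_\infty+\delta<a_3$. Hence $g(w)\ge t_\infty$, so $w$ is exact, and (b) follows
from (\ref{cone}). $\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{flat}.} On $\Omega$, apply Lemma \ref{front}
for $j=J,J+1,\ldots$ in turn, with $a=a_2-\sum_{J\le i<j}D_i$. We find that the
tree is $a_3$-clear at all times from $2^J$ on. Since $G\subset\{g<a_1\}$, every
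vertex in $G$ is then red. Therefore
\[
Y_\infty\ge H\ge\|z-x_0\|>\|z_0-x_0\|-a_0=c^* .
\]
For each $z\in Z$ we have found $m$ with $\PP_{z,m}(Y_\infty>c^*)>0$. Part (i)
follows, as explained in Section \ref{subtree}.

In part (ii), sufficiency is Theorem \ref{suff}. For necessity, take the
$\ell^\infty$ problem of Remark (a) and shrink it by a factor $s>0$. Running RRT*
on the shrunken problem is equivalent to running it on the original one with
parameters $\eta/s$ and $r_n/s$. For small $s$ these satisfy the hypotheses of part
(i). $\square$

\section{Proof of Theorem \ref{euclid}}\label{pfeuclid}

For the Euclidean norm, red costs exceed $H+g$ by an amount that we cannot control
well enough in any fixed shell. Instead we protect a disc around the hub that
shrinks from layer to layer. The disc must be large compared with the advance of
the blue vertices in one layer. It must also be small enough that the excess cost
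inside it is of the order of the connection radius. We first check that these two
requirements are compatible.

Fix a hub $z\in\inte F\setminus\{x_0\}$, so that $g(x)=|x-z|$. In the first case of
the theorem put $\alpha:=1/2$ and $\ell_j:=\kappa(j2^{-j})^{1/2}$. In the second
put $\ell_j:=\kappa2^{-\alpha j}$. Choose $\kappa>0$ so that, for all large $j$,
\begin{equation}\label{ell}
10\ell_j\le r_n\le C\ell_j\quad(n\in T_j),\qquad
0.7\le\ell_{j+1}/\ell_j\le0.76 .
\end{equation}
The second pair of inequalities holds because $2^{-1/2}>0.7$ and $2^{-2/5}<0.76$.
Since $\alpha>2/5$, we can choose $\sigma$, and then $\tau\in(0,1)$, such that
\[
\frac12<\sigma<1-\frac{(1+\tau)(1-2\alpha)}{\alpha},\qquad
(2-2\tau)\sigma\ge1+\tau .
\]
Define
\[
\nu_j:=2^j\ell_j^2,\qquad\theta_j:=\nu_j^{\tau-1},\qquad a_j:=\nu_j^{1+\tau}\ell_j .
\]
(The constants $a_0,\ldots,a_3$ of Section \ref{pfflat} play no further part.) The
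sequence $\nu_j$ increases, $j\le C\nu_j$, and $\theta_j$ decreases to zero. Also
\begin{equation}\label{ratio}
a_{j+1}/a_j\to2^{(1+\tau)(1-2\alpha)-\alpha}<1 .
\end{equation}

Suppose that $j$ is large, $1\le i\le j$ and $\ell_i\le a_j$. Taking logarithms
gives $\alpha i\ge(\alpha-(1+\tau)(1-2\alpha))j-O(\log j)$, so $i\ge\sigma j$. In
both cases it follows that $\nu_i\ge C'\nu_j^\sigma$. Hence
\begin{equation}\label{small}
\theta_i^2\ell_i\le\nu_i^{2\tau-2}\nu_j^{1+\tau}\ell_j\le C\ell_j .
\end{equation}

The cells that we use in layer $i$ are thin rectangles. An {\em $i$-cell} is a
closed rectangle, in any orientation, that has sides $\ell_i/10$ and
$2\theta_i\ell_i$ and is contained in $B(z,2a_i)$.

\begin{lemma}\label{cells}
For large $i$ there are events $E_i$, determined by the samples of layer $i$, such
that $\sum_i\PP(E_i^c)<\infty$ and, on $E_i$, every $i$-cell contains a sample of
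layer $i$. The event $E_i$ is preserved if samples outside $B(z,2a_i)$ are moved.
\end{lemma}
\proof Consider the rectangles in $B(z,2a_i)$ with sides $\ell_i/20$ and
$\theta_i\ell_i$, with centres on a grid of mesh $\eps\theta_i\ell_i$ and with
orientations that are multiples of $\eps\theta_i$. If $\eps$ is a small enough
constant, every $i$-cell contains one of them. Their number is at most
$C(a_i/\ell_i)^2\theta_i^{-3}\le C\nu_i^5$. Let $E_i$ be the event that each of them
contains a sample of layer $i$. For large $i$ they lie in $F$, so
\[
\PP(E_i^c)\le C\nu_i^5\exp\big(-2^i\theta_i\ell_i^2/(20|F|)\big)
=C\nu_i^5\exp(-C'\nu_i^\tau).
\]
This is summable because $i\le C\nu_i$. $\square$

\medskip

Choose $\delta>0$ with $B(z,\delta)\subset F$ and $|x_0-z|>4\delta$, and take
$B_0,B_1\subset B(x_0,\delta)$. Fix $I$ so large that $r_n\le\delta$ for $n\ge2^I$,
and such that for all $i\ge I$ the bounds (\ref{ell}) hold, $\PP(E_i)>0$,
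$\theta_i\le1$, $\ell_i\le a_i\le\delta/2$ and $a_{i+1}\le a_i$. Put $m:=2^I$.

The next lemma builds nearly straight routes from the hub, using one sample from
each layer.

\begin{lemma}\label{straight}
There is a constant $C_2$ such that the following holds for all large $j$. On the
intersection of {\rm(\ref{start})} with $E_I\cap\cdots\cap E_j$, for every
$x\in B(z,a_j)$ there is a sample $y$ in layer $j$ with
\[
|y-x|\le4\ell_j,\qquad b(y)\le H+g(y)+C_2\ell_j .
\]
\end{lemma}
\proof Let $j$ be large enough that $a_j\le\ell_I$ and (\ref{small}) applies.
Choose coordinates in which $z=(0,0)$ and $x=(t,0)$, with $0\le t\le a_j$. If
$t\le2\ell_j$, take any sample $y$ of layer $j$ in $B(z,2\ell_j)$. There is one,
because this disc contains a $j$-cell. It is linked to $z$, so $b(y)\le H+g(y)$.

Otherwise, let $h$ be the least index $h\ge I$ with $2\ell_h<t$. Then $I<h\le j$,
and $t\le2\ell_{h-1}\le3\ell_h$. For $h\le i\le j$, the rectangle
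\[
[t-1.1\ell_i,\,t-\ell_i]\times[-\theta_i\ell_i,\,\theta_i\ell_i]
\]
is an $i$-cell. Choose a sample $y_i$ of layer $i$ in it, and set $y_{h-1}:=z$.
Write $y_i-y_{i-1}=(p_i,q_i)$. By (\ref{ell}),
\[
\ell_i/5\le p_i\le2\ell_i,\qquad|q_i|\le3\theta_h\ell_i\qquad(h\le i\le j).
\]
Thus $|y_i-y_{i-1}|\le5\ell_i$, so $y_i$ is linked to the earlier vertex $y_{i-1}$.
Moreover,
\[
|y_i-y_{i-1}|\le p_i+\frac{q_i^2}{2p_i}\le p_i+23\theta_h^2\ell_i .
\]
The sum of the $p_i$ is the first coordinate of $y_j$, which is at most $g(y_j)$.
By Lemma \ref{link} and (\ref{ell}),
\[
b(y_j)\le H+g(y_j)+100\,\theta_h^2\ell_h .
\]
Since $\ell_h\le a_j$, the last term is at most $C_2\ell_j$ by (\ref{small}).
Finally $|y_j-x|\le4\ell_j$, so we may take $y=y_j$. $\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{euclid}.} Put $\rho_j:=C_3\ell_j$, where
$C_3$ is so large that $\rho_j\ge\max_{n\in T_j}r_n$ and
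$\rho_j\ge(C_2+8)\ell_{j-1}$ for all large $j$. By (\ref{delta}),
\[
D_j:=\Delta_j(\rho_j)+4\rho_j\le C\nu_j\ell_j=C\nu_j^{-\tau}a_j .
\]
By (\ref{ratio}), we may fix $J>I$ such that, for all $j\ge J$, these inequalities
hold, $D_j\le a_j-a_{j+1}$, and Lemma \ref{straight} applies to layer $j-1$. We
also require that $\sum_{j\ge J}(\PP(E_j^c)+2^{-j})<1$.

Let $\Omega_J$ be the event that (\ref{start}) holds, that
$X_{m+1},\ldots,X_{2^J}$ all lie in $B(z,\delta)$, and that $E_I,\ldots,E_{J-1}$
occur. It has positive $\PP_{z,m}$-probability, by independence of the layers and
the last statement of Lemma \ref{cells}. On $\Omega_J$, each of
$X_{m+1},\ldots,X_{2^J}$ is within distance $\delta$ of $z$, and at distance more
than $2\delta$ from $x_0,X_1,\ldots,X_{m-1}$. By induction, its nearest vertex and
its near set are red. So the tree is $a_J$-clear at time $2^J$. By Lemma
\ref{descent} and independence, the event
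\[
\Omega:=\Omega_J\cap\bigcap_{j\ge J}\big(E_j\cap A_j(\rho_j)\big)
\]
also has positive probability.

Work on $\Omega$, and let $j\ge J$. Let $w$ be a vertex with $g(w)<a_j$ that is
present at some time $n\in[2^j,2^{j+1}]$. Lemma \ref{straight} gives a sample $y$
in layer $j-1$ with $|y-w|\le4\ell_{j-1}$ and $b(y)\le H+g(y)+C_2\ell_{j-1}$. All
radii used in layers $j-1$ and $j$ are at least $7\ell_{j-1}$. So either $y=w$, or
$y$ and $w$ are linked, whichever of them came first. By Lemma \ref{link},
\[
c_n(w)\le H+g(w)+C_2\ell_{j-1}+2|w-y|\le H+g(w)+\rho_j .
\]
Together with (\ref{cone}), this verifies condition (b) of Lemma \ref{front} with
$a=a_j$ and $\rho=\rho_j$. Condition (a) holds because, when $w$ is in layer $j$,
the vertex $y$ precedes it.

Lemma \ref{front} now shows, by induction on $j$, that the tree is $a_j$-clear at
time $2^j$ for every $j\ge J$. Hence, on $\Omega$, the hub is never rewired, and
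\[
c_n(z)=H>|z-x_0|\qquad\textrm{for all }n\ge m.
\]
Taking $z=z_0$ gives part (i), since $c^*=|z_0-x_0|$. Letting $z$ range over a ball
gives part (ii), as explained in Section \ref{subtree}. $\square$

\section{Proof of Theorem \ref{suff}}\label{pfsuff}

We return to a general problem and a general $\eta$. As in \cite{KF,SJSFP}, we
follow a near-optimal path through a chain of small balls. The difference is that
the balls are not fixed in advance. Each is placed relative to the last vertex
found, at a distance that shrinks with $r_n$.

Fix a polygonal path in $\inte F$ with corners $x_0=p_0,p_1,\ldots,p_k$, where
$p_k$ is in the goal. Let $L$ be its length. Choose $\delta>0$ so that the closed
Euclidean $3\delta$-neighbourhood of the path lies in $F$. Every sample in
$B(x_0,\delta)$ produces a new vertex, so the number of vertices tends to infinity
almost surely. Before step $n$ there are at most $n$ vertices. Since $(r_n)$ is
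eventually non-increasing, there is an almost surely finite stopping time after
which step $n$ always uses a radius of at least $r_n$.

Let $0<\eps\le\min\{1/2,\delta\}$ and put $s_n:=\frac12\min\{r_n,\eps\}$. Then
$\sum_ns_n^{d+1}=\infty$. At any finite stopping time no earlier than the one
above, start a walker at $x_0$, aiming at $p_1$. Suppose that before step $n$ the
walker is at a vertex $u$ and aims at $p_i$. Let $q$ be the point of $[u,p_i]$ at
Euclidean distance $\min\{s_n,|p_i-u|\}$ from $u$. Call step $n$ a {\em hit} if
$X_n\in B(q,\eps s_n)$, and in that case move the walker to $X_n$. After a hit with
$q=p_i$ the walker aims at $p_{i+1}$, or stops if $i=k$.

A hit with $q\ne p_i$ reduces the Euclidean distance to $p_i$ by at least $s_n/2$.
Each leg of the walk starts within distance $\eps$ of $p_{i-1}$, and has at most
one hit with $q=p_i$. Therefore
\begin{equation}\label{budget}
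\sum_{\textrm{hits }n}s_n\le L':=2\beta L+3k .
\end{equation}
Moving from $u$ to $q$ does not increase the distance to the segment
$[p_{i-1},p_i]$, by convexity. So the walker stays within Euclidean distance
$\eps L'$ of the path. Take $\eps$ so small that $\eps L'\le\delta$.

At a hit, $|X_n-u|\le2s_n\le\min\{r_n,\eps\}\le\eta$. The ball $B(X_n,2s_n)$ lies
in $F$ and contains $u$, and hence contains the vertex nearest to $X_n$. It follows
that $X_n$ is inserted unchanged and is linked to $u$. Thus the walker is always at
a vertex. Also
\[
\|X_n-u\|\le\|p_i-u\|-\|p_i-X_n\|+2\beta\eps s_n .
\]
Summing over the hits, and allowing for the offset at the start of each leg, we see
from Lemma \ref{link} and (\ref{budget}) that if the walker stops at a vertex $y$,
then
\begin{equation}\label{final}
b(y)\le L+3\beta\eps L' .
\end{equation}

Until the walker stops, the conditional probability of a hit at step $n$ is at
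least $C'(\eps s_n)^d$, with or without goal biasing. If it never stops, the
conditional means of the bounded variables $s_n\mathbf 1\{n\textrm{ is a hit}\}$
therefore have infinite sum. By L\'evy's conditional Borel--Cantelli lemma for
bounded non-negative variables, the variables themselves then have infinite sum
almost surely. This contradicts (\ref{budget}). So the walker almost surely stops,
at some step $n$, at a vertex $y$ with $|y-p_k|\le\eps s_n$.

For a goal region we have $y\in G$ when $\eps$ is small, so (\ref{final}) bounds
$Y_\infty$. For a goal point, the vertex $y$ is within distance
$\min\{\eta,\delta\}$ of $z_0=p_k$. The next time that $z_0$ is drawn it is
inserted, so $z_0$ almost surely becomes a vertex. Start a new walker after this
has happened. Its final vertex is linked to $z_0$, so Lemma \ref{link} and
(\ref{final}) give $Y_\infty\le L+3\beta\eps L'+\beta\eps$.

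In both cases, letting $\eps\downarrow0$ along a sequence shows that
$Y_\infty\le L$ almost surely. Taking a sequence of paths with $L\to c^*$ completes
the proof. $\square$

\end{document}
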